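\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\QP}{\mathcal{QP}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Grad}{\widetilde{\mathrm{Gr}}{}^{\mathrm{ad}}}
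\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Rank one bispectral functions for finite dimensional algebras]
{Rank one bispectral functions with values in \\ finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wilson's adelic Grassmannian, the bispectral problem, finite dimensional algebras, Darboux transformations}
\subjclass[2020]{Primary 37K35; Secondary 16S32, 14M15, 14H70}

\begin{abstract}
Horozov and Yakimov attached an adelic Grassmannian to every finite dimensional complex algebra $R$ and showed that it parametrizes the monic bispectral Darboux transformations of $e^{xz}$. We remove the assumption that the function is a Darboux transformation. Up to gauge transformations and a change of the spectral variable, their Grassmannian contains all invertible $R$-valued bispectral functions of rank one whose eigenvalues in the spectral variable are scalar. This extends Wilson's classification theorem from $\C$ to every $R$. We also classify the rank one functions for which the other eigenvalue is scalar, and the Darboux transformations that are not monic. When both eigenvalues are $R$-valued, we prove that a faithful rank one bispectral function is still a Darboux transformation of an exponential, and we show by a $3\times 3$ example that it need not be adelic.
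\end{abstract}
\maketitle

\section{Introduction}

\subsection{Wilson's theorem and the noncommutative bispectral problem}
The bispectral problem of Duistermaat and Gr\"unbaum \cite{DG} concerns functions $\psi(x,z)$ that are eigenfunctions of a differential operator in each variable. Wilson \cite{Wi1} solved it in rank one, that is, when the orders of the operators in $x$ have greatest common divisor $1$. His theorem has two halves. The points of the adelic Grassmannian give bispectral functions, and, up to normalization, there are no others of rank one. These points were later identified with the bispectral Darboux transformations of $e^{xz}$, see \cite{BHY}.

Let $R$ be a finite dimensional complex algebra. The $R$-valued problem consists of the equations
\begin{align}
L(x,\partial_x)\,\psi(x,z)&=\psi(x,z)\,f(z), \label{eqL}\\
\theta(x)\,\psi(x,z)&=\psi(x,z)\,\Lambda(z,\partial_z), \label{eqT}
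\end{align}
in which all functions and coefficients take values in $R$, and $\psi\cdot(a(z)\partial_z^k):=(-1)^k\partial_z^k(\psi a)$. Horozov and Yakimov \cite{HY} defined the decorated adelic Grassmannian $\Grad(R)$. Its points are the functions $\Phi=Pe^{xz}$, where $P$ is a monic operator with rational coefficients that is a right factor of a monic constant coefficient operator. The latter can be taken to be scalar \cite[Lemma 4.1]{HY}. These functions are bispectral. The main theorem \cite[Theorem A]{HY} classifies them by the kernels $V=\ker P$. The kernels are the right $R$-submodules of
\[
\QP(R):=\bigoplus_{\gamma\in\C}R[x]e^{\gamma x}
\]
that are free of finite rank, \emph{nondegenerate} (a basis has invertible Wronski matrix), and \emph{graded}, meaning that $V=\bigoplus_\gamma (V\cap R[x]e^{\gamma x})$.

For matrix algebras such a classification was obtained earlier by Geiger, Horozov and Yakimov \cite{GHY}. Matrix bispectral functions were built from spin Calogero--Moser spaces in \cite{BeGK,Wi2}, and the algebras of eigenvalues of particular examples were studied in \cite{G,VZ}. These results start from a Darboux transformation or from an explicit formula. To our knowledge, the second half of Wilson's theorem has not been established for $M_k(\C)$, $k\ge2$, or for nonsemisimple algebras. In this paper we prove it for every $R$, and we determine to what extent it survives when the eigenvalues are not scalar.

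\subsection{Completeness of the adelic Grassmannian}
All our statements are local. We consider holomorphic functions
\[
\psi:\Omega_1\times\Omega_2\to R^\times
\]
on a product of discs, and we allow the discs to be replaced by smaller ones, not necessarily concentric. An operator $L$ that satisfies \eqref{eqL} for some $f$ is an \emph{eigenoperator} of $\psi$. An $R$-valued function $f$ of one variable is \emph{spectrally nonconstant} if $f-\gamma$ is generically invertible for every $\gamma\in\C$. For scalar functions this just means nonconstant.

\begin{definition}
We call $\psi$ a \emph{rank one bispectral function} if the following hold.
\begin{enumerate}
\item[(R1)] The orders of the monic eigenoperators of $\psi$ have greatest common divisor $1$, and one of these operators, $L$, has a spectrally nonconstant eigenvalue $f$.
\item[(R2)] Equation \eqref{eqT} holds for some $\Lambda$ and some spectrally nonconstant $\theta$.
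\end{enumerate}
\end{definition}

No condition is placed on the leading coefficient of $\Lambda$, and no rationality or asymptotic behavior is assumed. Examples \ref{ex-const} and \ref{ex-bessel} explain the roles of spectral nonconstancy and of monic operators.

\begin{thmA}
For every finite dimensional complex algebra $R$, the following are equivalent for $\psi:\Omega_1\times\Omega_2\to R^\times$.
\begin{enumerate}
\item[(i)] The function $\psi$ satisfies {\rm(R2)}, and it has a family of monic eigenoperators with nonconstant scalar eigenvalues whose orders have greatest common divisor $1$.
\item[(ii)] We have
\[
\psi(x,z)=g(x)\,\Phi(x,\zeta(z))\,c(z)
\]
for some $\Phi\in\Grad(R)$, a nonconstant scalar function $\zeta$, and $R^\times$-valued functions $g$ and $c$.
\end{enumerate}
\end{thmA}

Thus the modules of \cite[Theorem A]{HY} account for all these bispectral functions. The case $R=\C$ is Wilson's theorem.

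\subsection{Darboux transformations that are not monic}
To treat $R$-valued eigenvalues we need a larger class of operators. Call an $R$-valued meromorphic differential operator $P(x,\partial_x)$ a \emph{divisor} if $P'P=q(\partial_x)$ for some such operator $P'$ and some nonzero scalar polynomial $q$. The leading coefficient of $P$ may be a zero divisor. A divisor is \emph{rational} if its coefficients are. Two divisors are \emph{equivalent} if they differ by left multiplication by an invertible differential operator. The next theorem removes the freeness and nondegeneracy conditions from \cite[Theorem A]{HY}.

\begin{thmB}
The map $P\mapsto\ker P$ is a bijection between the equivalence classes of divisors and the finite dimensional direct summands $V$ of the right $R$-module $\QP(R)$. A class contains a rational divisor if and only if $V$ is graded.
\end{thmB}

The free direct summands of $\QP(R)$ are the data that describe the rational Grassmannian of $R$ in \cite[\S5.2]{HY}. So arbitrary divisors correspond to conditions of rational type, and rational divisors to conditions of adelic type.

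\subsection{Eigenvalues in $R$}
When $\theta$ is scalar we obtain a complete classification with no restriction on the eigenvalues in $z$.

\begin{thmC}
Assume that $\psi$ satisfies {\rm(R1)}. Then \eqref{eqT} holds for some $\Lambda$ and some nonconstant scalar $\theta$ if and only if
\[
\psi(x,z)=g(x)\Big(\sum_{j=1}^s\Phi_j(x,\zeta_j(z))\Big)\,U(z,\partial_z),\qquad \Phi_j(x,z)=P_je^{xz}.
\]
Here $1=e_1+\dots+e_s$ is a decomposition into orthogonal idempotents, $P_j$ is a rational divisor for the algebra $e_jRe_j$, the $\zeta_j$ are nonconstant scalar functions, $g$ is $R^\times$-valued, and $U$ is an invertible $R$-valued differential operator.
\end{thmC}

Call a function of $x$ and $z$ \emph{faithful} if no nonzero $R$-valued differential operator in $x$ annihilates it. This is one half of the standing nonsplit assumption of \cite{GHY}. We will see that it is automatic in Theorems A and C.

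\begin{thmD}
Let $\psi$ be a faithful rank one bispectral function.
\begin{enumerate}
\item[(i)] There are a divisor $P$ and $R$-valued functions $c(z)$ and $Z(z)$, with $Z$ spectrally nonconstant, such that
\begin{equation}\label{form}
\psi(x,z)=P(x,\partial_x)\big(c(z)e^{xZ(z)}\big).
\end{equation}
\item[(ii)] If $f$ or $\theta$ is scalar, then one can take $P=g(x)P_0$, where $g$ is $R^\times$-valued and $P_0$ is a rational divisor.
\item[(iii)] For $R=M_3(\C)$ there is a faithful rank one bispectral function for which no representation \eqref{form} has $P$ equivalent to a rational divisor.
\end{enumerate}
\end{thmD}

The literal extension of Wilson's theorem to \eqref{eqL}--\eqref{eqT} is therefore false. It holds as soon as one of the two eigenvalues is scalar, and in general conditions of rational type are needed. Part (i) is only a necessary condition: we do not determine which functions \eqref{form} are bispectral when neither eigenvalue is scalar.

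The outline of the proof is Wilson's \cite{Wi1}: one first controls the coefficients of the wave operator, and then deduces that the $x$-flow on the Jacobian of the spectral curve \cite{Kr} is trivial. For scalar $f$ the first step rests on the ad-condition of \cite{DG}, whose matrix form appears in \cite{VZ}. For general $f$ we replace it with a finiteness statement in the spirit of the growth estimates of Casper and Yakimov \cite{CY}. In the second step we use a determinant line bundle, which allows reducible and nonreduced spectral curves. Theorem B is modeled on the correspondence between ideals and linear conditions in \cite{CH,BaGK}.

\subsection{Organization of the paper}
Section \ref{s2} proves Theorem B and gives a criterion for a function to have the form \eqref{form}. Section \ref{s3} studies the wave operator of a rank one bispectral function. Section \ref{s4} contains the proofs of Theorem A, of Theorem D(i), and of Theorem D(ii) for scalar $f$. Section \ref{s5} proves Theorem C and the rest of Theorem D(ii). Section \ref{s6} contains examples, including the proof of Theorem D(iii).

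\subsection{Terminology and notation}
Algebras are associative and unital, and unadorned tensor products are over $\C$. We write $d=\dim R$, $\fr$ for the radical of $R$, and $\partial=\partial_x$. The fields of meromorphic functions on $\Omega_1$ and $\Omega_2$ are $F$ and $E$. For a differential subfield $\C\subseteq K\subseteq F$ we set
\[
\cD_K:=R\otimes K[\partial]\ \subset\ \cE_K:=R\otimes K((\partial^{-1})),
\]
and $\cD:=\cD_F$, $\cE:=\cE_F$, $\cD':=R\otimes E[\partial_z]$. Coefficients are written on the left. The \emph{symbol} of an operator is obtained by replacing $\partial$ with a commuting variable $\xi$. Elements of $\cD$ and $\cE$ are \emph{monic} if their leading coefficient is $1$. The skew field of fractions of $F[\partial]$ is $\Delta$.

\section{Divisors and Darboux transformations}\label{s2}

\subsection{Preliminaries}
The rings $\cE$ and $R\otimes\Delta$ are finite dimensional over skew fields, so their one-sided invertible elements are invertible. In particular, divisors are invertible in both rings.

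A function $\psi$ is faithful if and only if the functions $r_\alpha\partial^j\psi$ are linearly independent over $F$, where $\{r_\alpha\}$ is a basis of $R$. After a Taylor expansion in $z$, this becomes the nonvanishing of certain minors. Hence faithfulness is preserved when the discs are shrunk.

We will often use the following consequence of the Wronskian criterion.
\begin{itemize}
\item[(W)] If $W$ is a complex vector space, every $F$-subspace of $F\otimes W$ that is stable under $\partial\otimes1$ equals $F\otimes W_0$ for a subspace $W_0\subseteq W$. The same holds for $E$ and $\partial_z$.
\end{itemize}

For $K\subseteq F$ as above, let $\pi_K:F\to K$ be a $K$-linear map with $\pi_K(1)=1$. Applied to coefficients, it gives a map $\cE\to\cE_K$ with
\begin{equation}\label{proj}
\pi_K(aXY)=a\,\pi_K(X)\,Y\qquad (a\in R\otimes K,\ X\in\cE,\ Y\in\cE_K).
\end{equation}

\begin{lemma}\label{descent}
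Let $\varphi$ be faithful, $X\in\cD$ and $Z\in R\otimes E$. If $\varphi e^{-xZ}$ and $(X\varphi)e^{-xZ}$ lie in $R\otimes K\otimes E$, then $X\in\cD_K$.
\end{lemma}
\begin{proof}
All $(\partial^j\varphi)e^{-xZ}$ lie in $R\otimes K\otimes E$. Applying $\pi_K$ to $(X\varphi)e^{-xZ}$ therefore gives $X\varphi=\pi_K(X)\varphi$, so $X=\pi_K(X)$.
\end{proof}

\begin{lemma}\label{indep}
If $\zeta_1,\dots,\zeta_s$ are holomorphic on $\Omega_2$ and have nonconstant differences, then the sum $\sum_j(F\otimes E)e^{x\zeta_j(z)}$ is direct.
\end{lemma}
\begin{proof}
Let $\sum r_je^{x\zeta_j}=0$, and let $K$ be the differential field generated by the finitely many functions of $x$ that occur in the $r_j$. It has countable transcendence degree, so the group $G=\{\gamma\mid e^{\gamma x}\in K\}$ is countable. Exponentials $e^{\gamma_jx}$ with the $\gamma_j$ distinct modulo $G$ are linearly independent over $K$, as one sees by differentiating a shortest relation. Hence $r_j(\cdot,z)=0$ for all $z$ outside a countable set.
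\end{proof}

\subsection{Proof of Theorem B}
Fix a nonzero scalar polynomial $q$. Let $V_q=\ker q(\partial)$, which is a free direct summand of $\QP(R)$, and let $V_q^*=\Hom_R(V_q,R)$. Evaluation of operators on $V_q$ gives an isomorphism
\[
\cD/\cD q(\partial)\cong F\otimes V_q^*,
\]
since the Wronskian of a basis of scalar solutions is nonzero. By (W), the left ideals $I\ni q(\partial)$ correspond to the left $R$-submodules $J\subseteq V_q^*$. The common kernel of the elements of $I$ is $J^\perp\subseteq V_q$, and $J\mapsto J^\perp$ is a bijection between the direct summands of $V_q^*$ and those of $V_q$.

We claim that $I$ is principal if and only if $J$ is a direct summand. The latter means that $V_q^*/J$ is projective, that is, $\Tor_1^R(R/\fr,V_q^*/J)=0$. Now $\cD/I\cong F\otimes(V_q^*/J)$, and $\cD$ is free over $R$. So this vanishing is equivalent to the injectivity of
\begin{equation}\label{tor}
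I/\fr I\to\cD/\fr\cD .
\end{equation}
Suppose that $I=\cD P$. The composite $\cD/\fr\cD\twoheadrightarrow I/\fr I\to\cD/\fr\cD$ is right multiplication by a divisor for $R/\fr$. It is injective, and hence so is \eqref{tor}. Conversely, suppose that \eqref{tor} is injective. The ring $\cD/\fr\cD$ is a product of matrix rings over the principal ideal domain $F[\partial]$, so its left ideal $I/\fr I$ is principal. Since $\fr$ is nilpotent, a lift of a generator generates $I$. This proves the claim.

A generator of $I$ is a divisor. Divisors are not zero divisors, so two generators are equivalent. Every finite dimensional submodule of $\QP(R)$ lies in some $V_q$, and it is a direct summand of $V_q$ exactly when it is one of $\QP(R)$. This gives the bijection.

A rational divisor preserves each of the independent spaces $R(x)e^{\gamma x}$, so its kernel is graded. Conversely, let $V$ be a graded direct summand and $I$ its annihilator. The condition that an operator of given order annihilates $V$ is a linear system over $\C(x)$. Hence $I=F\otimes_{\C(x)}I_0$ with $I_0=I\cap\cD_{\C(x)}$. The injectivity of \eqref{tor} descends to $I_0$, and the argument above produces a generator in $I_0$. \qed

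\subsection{Rational divisors give bispectral functions}
The following is a form of the Darboux theorem of \cite{GHY}. We include a short proof.

\begin{proposition}\label{bisp}
Let $P$ be a rational divisor and $\Phi=Pe^{xz}$. There is a nonzero ideal of $\C[x]$ all of whose elements $\theta$ satisfy $\theta\Phi\in\Phi\cD'$. If $P$ is monic, then $\Phi$ has monic eigenoperators of all large orders with scalar polynomial eigenvalues.
\end{proposition}
\begin{proof}
Let $P'P=q(\partial)$ with $q$ monic. By \eqref{proj} we may assume that $P'$ is rational. For every scalar polynomial $h$, the operator $Ph(\partial)P'$ has eigenvalue $h(z)q(z)$. It is monic when $P$ and $h$ are.

Choose nonzero $a,b\in\C[x]$ such that $aP$ and $P'b$ have polynomial coefficients, and let $\theta\in ab\,\C[x]$. Then $P'\theta\Phi\in R[x,z]e^{xz}$. Since $q(\partial)$ is bijective on $R(z)[x]e^{xz}$, there is $\varphi=\sum_jx^je^{xz}\mu_j(z)$, with $\mu_j\in R(z)$, such that $q(\partial)\varphi=P'\theta\Phi$. Thus $P'(P\varphi-\theta\Phi)=0$. Expand at $z=\infty$ and use that $P'$ is invertible in $\cE$. This gives $\theta\Phi=P\varphi=\sum_j(\partial_z^j\Phi)\mu_j$.
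\end{proof}

\subsection{A criterion for being a Darboux transformation}

\begin{definition}\label{def-exp}
A spectrally nonconstant $Z\in R\otimes E$ is an \emph{exponent} of $\psi$ if
\begin{enumerate}
\item[(a)] $\psi e^{-xZ}\in R\otimes F\otimes E$, and
\item[(b)] $\psi\, q(Z)\,\C[Z]\subseteq\cD\psi$ for some nonzero scalar polynomial $q$.
\end{enumerate}
\end{definition}

For an exponent $Z$, put $\cN=\cD\psi\,\C[Z]$. The map $\varphi\mapsto\partial\varphi-\varphi Z$ preserves $\cN$. So (a) and (W), applied to $\cN e^{-xZ}$, give
\begin{equation}\label{NW}
\cN=F\otimes W,\qquad W:=\cN\cap(R\otimes E)e^{xZ}.
\end{equation}

\begin{proposition}\label{darboux}
If $\psi$ is faithful and has an exponent $Z$, then $\psi=P\psi_0$, where $P$ is a divisor and $\psi_0=c(z)e^{xZ}$ is faithful. If moreover $\psi e^{-xZ}\in R\otimes\C(x)\otimes E$, then $P$ is rational.
\end{proposition}
\begin{proof}
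On $(R\otimes E)e^{xZ}$ the operator $\partial$ acts as right multiplication by $Z$. Since $Z$ is spectrally nonconstant, this space is a left module over $R(\partial):=R\otimes\C(\partial)$. The subspace $W$ is an $R[\partial]$-submodule, and \eqref{NW} reads $\cN=F[\partial]\otimes_{\C[\partial]}W$.

The module $\cN$ contains $\cD\psi\cong\cD$, and by (b) right multiplication by $q(Z)$ embeds it into $\cD\psi$. Hence $\cN$ and $W$ are finitely generated, and $\cN/\cD\psi$ is torsion over $F[\partial]$. For $W'=\C(\partial)W$ we obtain
\[
\Delta\otimes_{\C(\partial)}W'\cong R\otimes\Delta .
\]
So $W'$ has dimension $d$ over $\C(\partial)$, and the isotypic components of $W'/\fr W'$ have the same dimensions as those of $R(\partial)/\fr R(\partial)$. By Nakayama's lemma $W'$ is cyclic over $R(\partial)$, and by its dimension it is free of rank one. Choose a generator $\psi_0=c(z)e^{xZ}$, scaled so that $W\subseteq R[\partial]\psi_0$. It is faithful because $\cD\psi_0=F\otimes R[\partial]\psi_0$.

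By \eqref{NW}, $\psi=P\psi_0$ for some $P\in\cD$. There is a nonzero scalar polynomial $q_1$ with $q_1(\partial)\psi_0\in W$. Then $(qq_1)(\partial)\psi_0\in\cN q(Z)\subseteq\cD P\psi_0$, so $P$ is a divisor. The last assertion follows from Lemma \ref{descent}.
\end{proof}

\section{The wave operator of a rank one bispectral function}\label{s3}

In this section and in \S\ref{s41}--\S\ref{s42}, $\psi$ is a faithful rank one bispectral function, and $L,f,\theta,\Lambda$ are as in (R1) and (R2).

\subsection{The setting}
Put $n=\ord L\ge1$. We shrink $\Omega_1$ so that $L$, $\theta$ and finitely many monic eigenoperators, whose orders have greatest common divisor $1$, are holomorphic on it. Let $u_1$ be the coefficient of $\partial^{n-1}$ in $L$, and let $g$ be an invertible solution of $ng'=-u_1g$. Replacing $\psi$ with $g^{-1}\psi$, we may assume that $u_1=0$. By successive integration we then find a monic $S\in\cE$ of order $0$ with
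\[
LS=S\partial^n .
\]
This is the \emph{wave operator}. We set $\tau:=S\partial S^{-1}$, so that $\tau^n=L$.

Let a variable $\lambda$ act on $\cE$ as right multiplication by $L$. If $L\in\cD_K$, then the elements $r_\alpha\partial^j$, $0\le j<n$, form a basis of $\cD_K$ over $K[\lambda]$ and of $\cE_K$ over $K((\lambda^{-1}))$. The topology defined by the order is the $\lambda^{-1}$-adic one. We extend the map $X\mapsto X\psi$ to $N:=\cD\,\C(L)\subset\cE$ by
\[
(Xh(L)^{-1})\psi:=X\psi\,h(f)^{-1}.
\]
This is well defined and left $\cD$-linear.

\subsection{A commutative algebra of eigenoperators}
For $m\ge0$, let $\cU_m=\sum_{j\le m}(\partial_z^j\psi)(R\otimes E)$. Let $H_m$ be the space of operators $X\in\cD$ with holomorphic coefficients such that $X\psi\in\cU_m$. It is a $\C[L]$-bimodule, $H_0$ is an algebra, and $\theta\in H_{\ord\Lambda}$.

\begin{lemma}\label{finite}
Each $H_m$ is a finitely generated right $\C[L]$-module. If $f$ is scalar, then $(\ad L)^{m+1}H_m=0$.
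\end{lemma}
\begin{proof}
Fix $x_0\in\Omega_1$. Since $\cU_m$ is finite dimensional over $E$, there is an integer $J$ such that no nonzero element of $\cU_m$ vanishes to order $J$ at $x=x_0$. By faithfulness, $H_m$ embeds into the space of holomorphic operators modulo those whose coefficients vanish to order $J$ at $x_0$. This space is a right $\C[L]$-module generated by the elements $(x-x_0)^ir_\alpha\partial^j$ with $i<J$ and $j<n$.

If $X\psi=\sum_{j\le m}(\partial_z^j\psi)\mu_j$, then
\[
[L,X]\psi=\sum_{j\le m}\big(\partial_z^j(\psi f)\mu_j-(\partial_z^j\psi)\mu_jf\big).
\]
For scalar $f$ this lies in $\cU_{m-1}$, where $\cU_{-1}=0$.
\end{proof}

The space $Q:=H_0\,\C(L)\subset N$ is finite dimensional over $\C(\lambda)$. Left multiplication by a monic element of $H_0$ is an injective linear map on $Q$, so it is bijective. It follows that $Q$ is a subalgebra of $\cE$ that contains the inverses of the monic elements of $H_0$, and that $NQ=N$. By (R1), $Q$ contains a monic element of order $1$. For $X\in Q$ we have $X\psi=\psi\,b(X)$ with $b(X)\in R\otimes E$, and
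\begin{equation}\label{bimod}
(YX)\psi=(Y\psi)\,b(X)\qquad(Y\in N,\ X\in Q).
\end{equation}
In particular, $b$ is a homomorphism.

The space $Q$ lies in $(F'\otimes\C(\lambda))^{nd}$ for some finite dimensional subspace $F'\subset F$. Hence the closure in $\cE$ of any $\C(\lambda)$-subspace $B\subseteq Q$ is $\widehat B=B\otimes_{\C(\lambda)}\C((\lambda^{-1}))$.

\begin{lemma}\label{comm}
{\rm(i)} If a subalgebra $\C(L)\subseteq B\subseteq Q$ contains a monic element of order $1$, then $\tau\in\widehat B$.

{\rm(ii)} There is a monic $t\in Q$ of order $1$ that commutes with $L$.
\end{lemma}
\begin{proof}
(i) Let $t_0\in B$ be monic of order $1$. It is invertible in $B$, since $B$ is finite dimensional over $\C(\lambda)$. Suppose that $t_j\in B$ and $\ord(\tau-t_j)\le-j$. Then $t_{j+1}=t_j+\frac1n(L-t_j^n)t_0^{1-n}$ lies in $B$ and satisfies $\ord(\tau-t_{j+1})\le-j-1$.

(ii) The map $\ad L$ is $\C(\lambda)$-linear on $Q$. So its kernel on $\widehat Q$ is the closure of its kernel on $Q$. The former contains $\tau$, and we take for $t$ an approximation of $\tau$ in the latter.
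\end{proof}

Fix any $t$ as in (ii), and put
\[
\cC:=\C(L)[t]\subseteq Q.
\]
This is a commutative algebra of finite dimension over $\C(\lambda)$, and $\tau\in\widehat\cC$.

\subsection{The coefficients of the wave operator}

\begin{lemma}\label{central}
An element of $\cE$ of negative order that commutes with $\theta$ is zero.
\end{lemma}
\begin{proof}
In terms of symbols, $\theta X=X\theta$ reads $M(\partial_\xi)X=0$. Here $M(s)\in\End_F(R\otimes F)[[s]]$ is the Taylor series of the map $r\mapsto\theta(x)r-r\theta(x+s)$. The eigenvalues of this map are differences of a point of the spectrum of $\theta(x)$ and a point of the spectrum of $\theta(x+s)$. Since $\theta$ is spectrally nonconstant, $\det M(s)\neq0$. So $\det M(s)$ is $s^k$ times a unit of $F[[s]]$. Multiplying by the adjugate of $M$ gives $\partial_\xi^kX=0$. But $\partial_\xi$ is injective on symbols of negative order.
\end{proof}

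\begin{proposition}\label{coef}
We have $\theta\in\QP(R)$. There is a purely transcendental extension $K=\C(x,e^{\gamma_1x},\dots,e^{\gamma_kx})$ of $\C$ such that $S\in\cE_K$ and $\cC\subset\cE_K$. If $f$ is scalar, one can take $K=\C(x)$.
\end{proposition}
\begin{proof}
Let $H$ be the $\C[L]$-bimodule generated by $\theta$. Let $\widetilde H$ be the $\C((\xi^{-1}))$-span of the symbols of the elements of $S^{-1}HS$. By Lemma \ref{finite}, $\widetilde H$ is finite dimensional, and hence closed. It is stable under
\[
\delta:=\xi^{-n}\ad\partial^n=(1+\xi^{-1}\partial_x)^n-1 .
\]
The operator $\delta$ lowers the order, and $\partial_x=\xi\big((1+\delta)^{1/n}-1\big)$. So $\widetilde H$ is stable under $\partial_x$.

Let $\widetilde H_0$ consist of the elements of order $\le0$. Elements whose leading coefficients are independent over $\C$ are independent over $\C((\xi^{-1}))$. Therefore $\widetilde H_0/\xi^{-1}\widetilde H_0$ is finite dimensional over $\C$. If $p$ is the characteristic polynomial of $\partial_x$ on this quotient, then $p(\partial_x)^{j+1}$ annihilates the coefficient of $\xi^{-j}$ in every element of $\widetilde H_0$. Thus all coefficients of
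\[
\Theta:=S^{-1}\theta S,
\]
including its leading coefficient $\theta$, are quasipolynomials whose exponents are roots of $p$. Take for $\gamma_1,\dots,\gamma_k$ a basis of the group generated by these roots. Then $\Theta\in\cE_K$. If $f$ is scalar, then $\delta$ is nilpotent on $\widetilde H$ by Lemma \ref{finite}. So is $\partial_x$, and $K=\C(x)$.

Applying \eqref{proj} to $\theta S=S\Theta$ gives $\theta\,\pi_K(S)=\pi_K(S)\Theta$. Hence $(\pi_K(S)-S)S^{-1}$ commutes with $\theta$. It has negative order, so $S=\pi_K(S)$ by Lemma \ref{central}. Finally, a symbol annihilated by $\delta$ is annihilated by $\partial_x$. So the centralizer of $L$ is $S\,R((\partial^{-1}))\,S^{-1}\subset\cE_K$, and it contains $\cC$.
\end{proof}

\section{The spectral curve and the proof of Theorem A}\label{s4}

\subsection{A function on the spectral curve}\label{s41}
Let $K$ be as in Proposition \ref{coef}, and let $\nabla$ denote left multiplication by $\partial$ on $\cE$.

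\begin{proposition}\label{curve}
There is $T\in\cC$, integral over $\C[L]$, with the following properties.
\begin{enumerate}
\item[(i)] The element $T-\gamma$ is invertible in $\cC$ for every $\gamma\in\C$.
\item[(ii)] The powers of $\nu:=T-\tau$ have bounded order.
\item[(iii)] If $K=\C(x)$, then $\nu^j\to0$ as $j\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cV\subset\cE_K$ be the $K(\lambda)$-span of $\cD_K$. It is stable under $\nabla$ and under right multiplication by $\cC$, and it is a faithful $\cC$-module. Fix a maximal ideal $\fm\subset\cC$. Then $\cC/\fm=\C(\Gamma)$ for a smooth projective curve $\Gamma$. Let $\Gamma_\infty$ be the set of poles of $\lambda$ on $\Gamma$, and let $O=\C[\Gamma\setminus\Gamma_\infty]$.

Since $\cC$ is Artinian, $\fm$ has a nonzero annihilator, so $M:=\cV/\cV\fm\ne0$. It is a vector space over $K(\Gamma)$ of finite dimension $\rho\ge1$. The operator $\nabla$ induces connections on $M$ and on $\det M$, relative to the derivation $\partial_x$ of $K(\Gamma)$, which vanishes on $\C(\Gamma)$.

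\emph{Finite points.} The image of $\cD_K$ generates a $\nabla$-stable lattice $M^\circ\subset M$ over the Dedekind domain $K\otimes O$. This ring is a localization of a polynomial ring over $O$, because $K$ is purely transcendental. Hence $\Pic O\to\Pic(K\otimes O)$ is surjective. So $\det M^\circ=(K\otimes\mathfrak a)s$ for some $s\in\det M$ and some fractional ideal $\mathfrak a$ of $O$. Write $\nabla s=us$. Stability gives $u\mathfrak a\subseteq K\otimes\mathfrak a$, and therefore
\[
u\in K\otimes O .
\]

\emph{Points at infinity.} For $p\in\Gamma_\infty$ let $w$ be a local parameter at $p$, and let $M_p=M\otimes_{K(\Gamma)}K((w))$. Then $\cE_K/\cE_K\fm=\bigoplus_pM_p$. Right multiplication by $\tau\in\widehat\cC$ acts on $M_p$ by a scalar $\tau_p\in\C((w))$ with $\tau_p^n=\lambda$. The elements $X=r_\alpha\partial^jS^{-1}$, $0\le j<n$, form a basis of $\cE_K$ over $K((\lambda^{-1}))$, and they satisfy $\nabla X=X\tau$. So $\det M_p$ has a generator $s_p$ with $\nabla s_p=\rho\tau_ps_p$. Write $s=hs_p$, and let $h_0\in K$ be the leading coefficient of $h\in K((w))$. Then
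\begin{equation}\label{res}
u-\rho\tau_p=\frac{\partial_xh}{h}\in\frac{h_0'}{h_0}+wK[[w]] .
\end{equation}

Choose a $\C$-linear map $\varepsilon:K\to\C$ with $\varepsilon(1)=1$, and put $\zeta_\fm=\rho^{-1}(\varepsilon\otimes1)(u)\in O$. By \eqref{res}, $\zeta_\fm-\tau_p\in\C[[w]]$ for all $p\in\Gamma_\infty$. In particular, $\zeta_\fm$ is not constant. If $K=\C(x)$, take for $\varepsilon$ the constant term of the expansion at $x=\infty$. It vanishes on logarithmic derivatives, so in this case $\zeta_\fm-\tau_p\in w\C[[w]]$.

By the Chinese remainder theorem there is $T\in\cC$ with residue $\zeta_\fm$ at every $\fm$. Then (i) holds. Modulo nilpotent ideals, $T$ is integral over $\C[\lambda]$ and $\nu$ is integral over $\C[[\lambda^{-1}]]$. Hence the same is true in $\cC$ and $\widehat\cC$, which gives (ii). If $K=\C(x)$, then $\lambda\nu^e$ is integral over $\C[[\lambda^{-1}]]$ for large $e$, which gives (iii).
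\end{proof}

\subsection{Proof of Theorem D(i), and of D(ii) for scalar $f$}\label{s42}
By Proposition \ref{darboux}, it suffices to prove the following.

\begin{proposition}\label{exponent}
After shrinking the discs, $Z:=b(T)$ is an exponent of $\psi$. If $K=\C(x)$, then $\psi e^{-xZ}\in R\otimes\C(x)\otimes E$.
\end{proposition}
\begin{proof}
The function $Z$ is spectrally nonconstant by Proposition \ref{curve}(i). The algebra $\C[L,T]\subset N$ is a finitely generated $\C[L]$-module. So there is a polynomial $h\neq0$ with $h(L)\C[L,T]\subset\cD$. The quotient of $\C[L,T]$ by $h(L)$ is finite dimensional. Hence
\begin{equation}\label{cond}
q(T)\,\C[T]\subset\cD
\end{equation}
for some polynomial $q\ne0$. This gives condition (b) of Definition \ref{def-exp}.

Consider the connection $\nabla_T:X\mapsto\partial X-XT$ on $\cE$, and the elements $X_j=\nabla_T^j(1)$. They lie in $\cD\,\C[T]\subseteq\cD h(L)^{-1}$. The operator $\nabla_T$ is the sum of the commuting operators $\nabla_\tau:X\mapsto\partial X-X\tau$ and $X\mapsto-X\nu$. The first does not raise the order, because $\tau$ is monic of order $1$. By Proposition \ref{curve}(ii), the $X_j$ therefore have bounded order.

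It follows that the $X_j$ span a finite dimensional $F$-subspace of $N$. This subspace is stable under $\nabla_T$. After shrinking $\Omega_1$, it has a basis $W_1,\dots,W_e$ with $\nabla_TW_i=0$. By \eqref{bimod}, $\partial(W_i\psi)=(W_i\psi)Z$, so $W_i\psi=c_i(z)e^{xZ}$. Writing $1=\sum y_iW_i$ with $y_i\in F$, we get
\[
\psi=\sum_iy_i(x)\,c_i(z)\,e^{xZ}.
\]
This is condition (a).

Now let $K=\C(x)$. By Proposition \ref{curve}(iii), the series $\widetilde W_i=\sum_j(-x)^jW_i\nu^j/j!$ converges, and termwise differentiation gives $\nabla_\tau\widetilde W_i=0$. So $\widetilde W_iS$ commutes with $\partial$ and has constant coefficients. Hence $\widetilde W_i$ and $W_i=\sum_jx^j\widetilde W_i\nu^j/j!$ lie in $\cE_{\C(x)}$. By \eqref{proj} we have $1=\sum\pi_{\C(x)}(y_i)W_i$, so the $y_i$ are rational.
\end{proof}

\subsection{Proof of Theorem A}
The implication (ii) $\Rightarrow$ (i) follows from Proposition \ref{bisp}. Assume (i). Let $A$ be the algebra of eigenoperators with scalar eigenvalues. We indicate the order filtration by subscripts.

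\emph{Step 1: $\psi$ is faithful.} If $h_1,h_2,\ldots\in E$ are linearly independent over $\C$, then the spaces $(R\otimes F)\psi h_i$ are independent, each of dimension $d$ over $F$. This is because $\psi$ is invertible. Taking the powers of a nonconstant eigenvalue, we see that $\cD\psi$ is infinite dimensional over $F$. So no monic operator annihilates $\psi$.

The algebra $A$ contains a monic operator $L_e$ of each order $e\ge e_0$, for some $e_0$. By what was just shown, the eigenvalues of the $L_e$ are linearly independent. Thus $\dim_F\cD_{\le e}\psi\ge d(e-e_0+1)$, and the annihilator of $\psi$ meets each $\cD_{\le e}$ in dimension at most $de_0$. A nonzero left ideal is infinite dimensional over $F$, so the annihilator is zero.

\emph{Step 2: every nonzero element of $A$ is a constant multiple of a monic operator.} By Step 1, an element of $A$ is determined by its eigenvalue. So $A$ is commutative, and $d\dim A_{\le e}\le\dim_F\cD_{\le e}=d(e+1)$. If some $X\in A$ had a leading coefficient outside $\C$, the operators $L_e$ and $XL_e$ would give $\dim A_{\le e}\ge2e-\mathrm{const}$. This is impossible.

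\emph{Step 3: $P$ can be made monic.} Apply Section \ref{s3} with $L$ in the given family, and with $t$ a product of integer powers of operators of that family. This replaces $\psi$ with $g^{-1}\psi$, and we have $K=\C(x)$. Since $\cC\subseteq A\,\C(L)$, the exponent $\zeta:=b(T)$ is scalar. By Step 2, all nonzero elements of $\cC$ and of $\widehat\cC$ are constant multiples of monic operators. As $\nu^j\to0$, it follows that $\ord\nu<0$.

Propositions \ref{exponent} and \ref{darboux} give $\psi=P\psi_0$, with $P$ a rational divisor and $\psi_0=c(z)e^{x\zeta}$ faithful. The function $c$ is invertible because $\psi=(Pe^{x\zeta})c$ is. By \eqref{cond} and the faithfulness of $\psi_0$, we have $q(T)T^jP=Pq(\partial)\partial^j$ for $j=0,1$. Hence $TP=P\partial$.

The series $W=\sum_jx^jS^{-1}\nu^j/j!$ is monic of order $0$ and satisfies $\partial W=WT$. Therefore $WP$ commutes with $\partial$. So $WP=\tilde c(\partial)$ for an invertible $\tilde c\in R((\xi^{-1}))$. For large $e$, let $a\in R[\xi]$ be the polynomial part of $\xi^e\tilde c^{\,-1}$. Then $\tilde ca$ is monic, and so
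\[
P_1:=Pa(\partial)=W^{-1}\tilde c(\partial)a(\partial)
\]
is a monic differential operator with rational coefficients. The polynomial $a$ is invertible in $R(\xi)$, so $a(\partial)$ is a divisor. Hence $P_1$ is a divisor: if $P'P=q_1(\partial)$ and $a'a$ is a nonzero scalar polynomial, then $a'(\partial)P'P_1$ is scalar with constant coefficients. Thus $\Phi=P_1e^{xz}\in\Grad(R)$, and $\psi=\Phi(x,\zeta)\,a(\zeta)^{-1}c(z)$. \qed

\section{Bispectral functions with a scalar eigenvalue $\theta$}\label{s5}

We prove Theorem C. The ``if'' part follows from Proposition \ref{bisp}: choose one $\theta$ that works for all $\Phi_j$, change variables, and conjugate the resulting operator in $z$ by $U$. For the converse, assume (R1), and assume (R2) with $\theta$ scalar.

\subsection{Decomposition into blocks}
The annihilator of $\psi$ in $\cD$ is stable under left and right multiplication by $\theta$. If it contained an operator $X\neq0$ of order $k$, it would contain $(\ad\theta)^kX$, which is a nonzero function. This is impossible, since $\psi$ is invertible. So $\psi$ is faithful. By Propositions \ref{coef} and \ref{exponent}, $\theta$ is a quasipolynomial and $\psi$ has an exponent $Z$. The existence of an exponent is not affected by multiplying $\psi$ by invertible functions of $x$ on the left or of $z$ on the right.

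Shrink $\Omega_2$ so that the points of the spectrum of $Z(z)$ and the spectral idempotents are holomorphic. Let $\zeta_1,\dots,\zeta_s$ represent the branches of the spectrum modulo additive constants. Let $e_j(z)$ be the sum of the idempotents of the branches $\zeta_j+\mathrm{const}$. Fix a generic $z_0$ and put $c_0=\sum e_j(z)e_j(z_0)$, which is invertible near $z_0$. Replacing $\psi$ and $Z$ with $\psi c_0$ and $c_0^{-1}Zc_0$, we may assume that the $e_j$ are constant. Put
\[
d_j=\dim e_jR,\qquad \cW_j=\psi e_j\cD'\subset(R\otimes F\otimes E)e^{x\zeta_j}.
\]
By Lemma \ref{indep}, $\psi\cD'=\bigoplus_j\cW_j$. The rank of $\cW_j$ over $E[\partial_z]$ is at most $d_j$.

The space $\C[x]\cW_je^{-x\zeta_j}$ is stable under $E$ and $\partial_z$. By (W),
\[
\C[x]\cW_j=(Y_j\otimes E)e^{x\zeta_j}
\]
for a right $R[x]$-submodule $Y_j\subset R\otimes F$. Since $\psi e_je^{-x\zeta_j}\in R\otimes F\otimes E$, the module $Y_j$ is finitely generated over $\C[x]$. Hence it is free of some rank $y_j$. The module $E[x]e^{x\zeta_j}$ is free of rank one over $E[\partial_z]$, so $\C[x]\cW_j$ is free of rank $y_j$ over $E[\partial_z]$.

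Let $B$ be the algebra of scalar functions of $x$ that preserve $\psi\cD'$. They preserve each $\cW_j$ by Lemma \ref{indep}, and hence each $Y_j$. So they are integral over $\C[x]$. In particular, the entire function $\theta\in B$ is a polynomial.

A monic eigenoperator $X$ of order $k$ preserves $\psi\cD'$, and $(\ad\theta)^kX=\pm k!\,\theta'^{\,k}$. So $\theta'^{\,k}\in B$. By (R1), the fraction field of $B\cap\C[x]$ contains $\theta$ and $\theta'$. These polynomials have coprime degrees, or $\theta$ is linear, so the fraction field is $\C(x)$. As $\C[x]$ is finite over $\C[\theta]$, the conductor is nonzero: $a\,\C[x]\subseteq B$ for some polynomial $a\ne0$. Then $a\,\C[x]\cW_j\subseteq\cW_j$, which gives
\[
y_j\le\operatorname{rank}\cW_j\le d_j .
\]

The function $g=\sum_j\psi(x,z_0)e_je^{-x\zeta_j(z_0)}$ is invertible, and $ge_j\in Y_j$. So $\C(x)Y_j$ contains $ge_jR(x)$, which has dimension $d_j$. Therefore the two spaces coincide, and $\cW_j$ has rank $d_j$. After replacing $\psi$ with $g^{-1}\psi$, we have
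\begin{equation}\label{blocks}
\psi=\sum_j\psi_j,\qquad\psi_j\in\big(e_jRe_j\otimes\C(x)\otimes E\big)e^{x\zeta_j}.
\end{equation}

\subsection{The individual blocks}
For $\gamma\in\C$, let $\epsilon_\gamma(z)$ be the sum of the spectral idempotents of $Z$ for those of $\zeta_1+\gamma,\dots,\zeta_s+\gamma$ that are branches of its spectrum. Only finitely many $\epsilon_\gamma$ are nonzero. Put $Z'=Z-\sum\gamma\epsilon_\gamma$. Each $(Z'-\zeta_j)e_j$ is nilpotent, so by \eqref{blocks}
\[
\psi e^{-xZ'}\in R\otimes\C(x)\otimes E,\qquad
\psi\epsilon_\gamma e^{-xZ}\in R\otimes e^{-\gamma x}\C(x)\otimes E .
\]
The spaces $e^{-\gamma x}\C(x)$ are independent. It follows from \eqref{NW} that $\psi\epsilon_\gamma\in\cN$, and hence $\cN\,\C[Z']\subseteq\cN$. Let $q$ be as in Definition \ref{def-exp}(b), and put $q_1(\xi)=\prod_{\epsilon_\gamma\neq0}q(\xi+\gamma)$. Then $q_1(Z')$ is divisible by $q(Z)$ in the commutative algebra generated by $Z$ and the $\epsilon_\gamma$. So
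\[
\psi\,q_1(Z')\,\C[Z']\subseteq\cN q(Z)\subseteq\cD\psi .
\]
Thus $Z'$ is an exponent of $\psi$, and $Z'e_j$ is an exponent of the faithful $e_jRe_j$-valued function $\psi_j$. Proposition \ref{darboux} gives
\[
\psi_j=P_j\varphi_j,\qquad\varphi_j=c_j(z)e^{xZ'},
\]
where $c_j$ is $e_jRe_j$-valued and $P_j$ is a rational divisor for $e_jRe_j$. Since $\sum P_j$ is a rational divisor for $R$, this completes the proof of Theorem D(ii).

The map $X\mapsto e^{x\zeta_j}\cdot X$ is an isomorphism of right $\cD'$-modules from $e_j\cD'$ onto $\mathcal F_j:=(e_jR\otimes E[x])e^{x\zeta_j}$. So $\varphi_j=e^{x\zeta_j}\cdot U_j$ with $U_j\in e_j\cD'e_j$. The submodule $\varphi_j\cD'\subseteq\mathcal F_j$ is mapped by $P_j$ onto $\cW_j$. Hence it has full rank $d_j$, and its codimension over $E$ is finite. It is stable under $\partial-\zeta_j$, because $\partial\varphi_j=\varphi_jZ'$. This operator is $E$-linear, surjective and locally nilpotent on $\mathcal F_j$. On the finite dimensional quotient it is then both surjective and nilpotent, so the quotient is zero.

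Thus $U_j\cD'=e_j\cD'$. The operator $U=\sum U_j$ has a right inverse, and it is invertible because $\cD'$ is Noetherian. Finally, $\psi=\big(\sum_jP_je^{x\zeta_j}\big)U$. \qed

\section{Examples}\label{s6}

\begin{example}[Proof of Theorem D(iii)]
Let $R=M_3(\C)$, with matrix units $E_{ij}$, and put
\[
\psi^\circ=\begin{pmatrix}1&0&0\\ x(e^x+1)z^{-2}&e^x&1\\ e^z&0&0\end{pmatrix}e^{xz},
\qquad \psi=(1+E_{12}\partial)\,\psi^\circ .
\]
The operator $1+E_{12}\partial$ is invertible, and $\det\psi=e^{3xz+x+z}$.

\emph{The function $\psi$ is faithful.} If a row of operators $(X_1,X_2,X_3)$ annihilates $\psi^\circ$, the third column gives $X_2=0$. The first column then gives $X_1(x,z)+e^zX_3(x,z)=0$ for the symbols. These are polynomials in $z$, so $X_1=X_3=0$.

\emph{It is a rank one bispectral function.} Let $h$ be a monic polynomial of degree $n\geq 6$ divisible by $z^3(z-1)^3$. Then
\[
\ell(x,z)=z^{-2}\sum_{\gamma\in\{0,1\}}e^{\gamma x}\big(x\,h(z)-x\,h(z+\gamma)-h'(z+\gamma)\big)
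\]
is a polynomial in $z$ of degree at most $n-3$, and
\begin{align*}
\big(h(\partial)+E_{21}\ell(x,\partial)\big)\psi^\circ&=\psi^\circ\diag\big(h(z),h(z+1),h(z)\big),\\
\diag(x,x,x+1)\,\psi^\circ&=(\partial_z\psi^\circ)\big(1+2z^{-3}(E_{21}+E_{31})\big).
\end{align*}
Conjugation by $1+E_{12}\partial$ fixes $h(\partial)$ and raises the order of $E_{21}\ell$ by at most $2$. So $\psi$ has monic eigenoperators of all orders $n\ge6$. The same conjugation turns $\diag(x,x,x+1)$ into the spectrally nonconstant function $\theta=\diag(x,x,x+1)+E_{12}$.

\emph{It is not adelic.} Suppose that \eqref{form} holds with $P$ equivalent to a rational divisor $P_0$. Then
\[
X\psi^\circ=P_0\psi_0,\qquad\psi_0=c(z)e^{xZ},
\]
for an invertible $X\in\cD$. By Lemma \ref{indep} and the invertibility of $\psi$, all branches of the spectrum of $Z$ have the form $z+\gamma$ with $\gamma\in\C$.

Let $K$ be the field generated by $x$ and all $e^{\gamma x}$. By Lemma \ref{descent} we have $X\in\cD_K$, and by \eqref{proj} also $X^{-1}\in\cD_K$. Let $\sigma$ be the differential automorphism of $K$ over $\C(x)$ given by $e^{\gamma x}\mapsto2^\gamma e^{\gamma x}$. It acts on $(R\otimes K\otimes E)e^{xz}$ through the factor $K$. It multiplies $\psi_0$ on the right by the invertible function $\sum2^\gamma\epsilon_\gamma(z)$, where $\epsilon_\gamma$ is the spectral idempotent of $z+\gamma$. Hence
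\begin{equation}\label{sig}
Y\psi^\circ=\sigma(\psi^\circ)\,m(z)
\end{equation}
for some $m\in R\otimes E$ and the invertible operator $Y=\sigma(X)^{-1}X$. We compare the entries of \eqref{sig}, writing $Y_{ij}(x,z)$ for the symbols.

The entries $(1,2)$ and $(1,3)$ give $e^xY_{12}(x,z+1)=m_{12}(z)$ and $Y_{12}(x,z)=m_{13}(z)$. So $Y_{12}=m_{12}=m_{13}=0$, and the entry $(3,3)$ then gives $Y_{32}=0$. The entries $(2,2)$ and $(2,3)$ give
\[
Y_{22}(x,z+1)=2m_{22}+e^{-x}m_{32},\qquad Y_{22}(x,z)=2e^xm_{23}+m_{33},
\]
so $Y_{22}$ does not depend on $x$. The entries $(1,1)$ and $(3,1)$ give
\[
Y_{11}+e^zY_{13}=m_{11},\qquad Y_{31}+e^zY_{33}=e^zm_{11}.
\]
So $Y_{13}=Y_{31}=0$ and $Y_{11}=Y_{33}=m_{11}(z)$.

Thus $Y$ is triangular after a permutation of the indices. Since it is invertible, its diagonal entries have order $0$. Therefore $m_{11}=\alpha$ and $Y_{22}=\beta$ are nonzero constants. The entry $(2,1)$ now reads
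\[
Y_{21}+e^zY_{23}+\beta x(e^x+1)z^{-2}=\alpha x(2e^x+1)z^{-2}+2e^xm_{21}(z)+m_{31}(z).
\]
Apply linear functionals on $F$ that extract the coefficients of $xe^x$ and of $x$ in the span of $1,e^x,x,xe^x$. We find that $(\beta-2\alpha)z^{-2}$ and $(\beta-\alpha)z^{-2}$ lie in $\C[z]+e^z\C[z]$. Hence $\beta=2\alpha=\alpha$, a contradiction. \qed
\end{example}

\begin{example}[Spectral nonconstancy is needed]\label{ex-const}
Let $R=\C\times\C$ and $\psi=(1,\,z-\tanh x)\,e^{xz}$. The operator $\partial-\tanh x$ is a right factor of $\partial^2-1$. So every monic polynomial divisible by $z^2-1$ is the eigenvalue of a monic eigenoperator. Equation \eqref{eqT} holds with the nonconstant function $\theta=(x,0)$. But $\psi$ does not have the form in Theorem A(ii). Indeed, Lemma \ref{indep} would force $\zeta=z+\mathrm{const}$, and then $(z_1-\tanh x)/(z_2-\tanh x)$ would be rational in $x$.
\end{example}

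\begin{example}[Why only monic operators enter (R1)]\label{ex-bessel}
Let $\phi_0(s),\phi_1(s)$ be nonzero solutions of $\phi_0'-\kappa\phi_0/s=\phi_1$ and $\phi_1'+\kappa\phi_1/s=\phi_0$. Put $\psi=\diag(\phi_0(xz),\phi_1(xz))$. Then
\[
\begin{pmatrix}0&\partial+\kappa/x\\ \partial-\kappa/x&0\end{pmatrix}\psi=\psi\begin{pmatrix}0&z\\ z&0\end{pmatrix},
\]
and by symmetry \eqref{eqT} holds with $\theta=x(E_{12}+E_{21})$. The operator has order $1$ and an invertible leading coefficient. For generic $\kappa$, however, the entries of $\psi$ are the rank two Bessel functions of \cite{DG}.
\end{example}

\begin{example}[A degenerate kernel]
For $R=M_2(\C)$, the free module $V=(E_{11}+xE_{12})R$ is a graded direct summand of $\QP(R)$. Its generator is not invertible, so $V$ is degenerate and is excluded from \cite[Theorem A]{HY}. Under Theorem B it corresponds to the rational divisor $\diag(\partial^2,1)$.
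\end{example}

\end{document}
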